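\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Invariant Gibbs measures without local theory]{A short proof of the invariance of Gibbs measures for 1D NLS in a trap}
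\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Rougerie proved that the 1D cubic Schr\"odinger equation in a trap growing like $|x|^s$ has an almost surely global flow which preserves its grand-canonical and canonical Gibbs measures. We give a short, self-contained proof that uses neither Strichartz estimates nor a local Cauchy theory. The measures live on bounded functions, so Gronwall's lemma in $L^2$ makes the Galerkin approximations converge in probability. One argument covers all $s>1$, both signs of the nonlinearity and both ensembles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the cubic nonlinear Schr\"odinger equation on the line
\begin{equation}\label{eq:NLS}
\im\partial_t u=hu+F(u),\qquad h=-\partial_x^2+V(x),\qquad F(u)=\pm|u|^2u,
\end{equation}
with a confining potential $V$. The upper sign is defocusing and the lower one focusing. Formally, the evolution preserves the grand-canonical measure
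\begin{equation}\label{eq:formal}
Z^{-1}\exp\Big(-\langle u,hu\rangle\mp\frac12\int_\R|u|^4\Big)\,du,
\end{equation}
as well as the canonical measures obtained from it by fixing the $L^2$ mass. The following hypothesis is in force throughout.

\begin{assumption}\label{ass:V}
The potential $V:\R\to[0,\infty)$ is continuous, and there are $s>1$ and $C\geq1$ such that $C^{-1}\langle x\rangle^s\leq V(x)\leq C\langle x\rangle^s$ for $|x|\geq1$.
\end{assumption}

Burq, Thomann and Tzvetkov~\cite{BTT13} proved the invariance of~\eqref{eq:formal} for the harmonic oscillator. Dinh and Rougerie~\cite{DR} treated both ensembles under Assumption~\ref{ass:V}, with additional bounds on all derivatives of $V$, and with $s>8/5$ in the focusing case. They follow Bourgain's scheme~\cite{Bou94}: solve the equation locally by a fixed point, then iterate on a set of large measure. This takes two local theories, for $s>2$ and for $s\leq2$, based on two families of Strichartz estimates. It also takes $L^p$ bounds for smooth spectral multipliers of $h$, and a calculus in the $L^p$-based Sobolev spaces of $h$.

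We prove their theorems without any of these tools. The idea is that a typical sample is a bounded function, even when its mass is infinite. The Galerkin approximations are stationary, so their $L^3_tL^\infty_x$ norms are bounded in probability, and the error they make in the equation tends to zero in $L^1_tL^2_x$. This is all that Gronwall's lemma needs to compare two approximations in $L^2$, on a time interval of any length. The same estimate gives uniqueness, and uniqueness gives the flow property.

The construction of the measures also becomes short. The focusing case follows from a shift of the chemical potential and Gaussian concentration. The canonical measure is given by an explicit formula, in which the lowest mode absorbs the mass constraint. Besides standard analysis and probability, the proofs of the main theorems quote two textbook inequalities, stated in~\eqref{eq:Sobolev} and~\eqref{eq:conc}. The smoothness of $V$ and the restriction $s>8/5$ are not needed.

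\section{Main results}

\subsection{Random data Cauchy theory}
Gibbs measures for NLS were introduced by Lebowitz, Rose and Speer~\cite{LRS}, and their invariance on the circle is due to Bourgain~\cite{Bou94}. Our argument borrows from several later approaches.

Space-time bounds on Galerkin approximations follow from stationarity and Fubini's theorem. Combined with compactness, they yield weak solutions, without uniqueness~\cite{AC,BTT18}; see~\cite{AFS} for a general existence theorem. Bourgain and Bulut~\cite{BB} used such bounds to compare the approximations directly. The work closest to ours is that of Sun and Tzvetkov~\cite[Theorem~3 and Appendix]{ST}, who apply this method to fractional NLS on compact manifolds when the Gaussian field is bounded. They prove almost sure convergence of the approximations by a quantitative iteration in time, and point out that they do not obtain the flow property in this way (see also~\cite{Rob}). Bounds in $L^\infty$ coming from invariance are also combined with $L^2$ difference estimates in the infinite volume problem~\cite{Bou00,BS}. A related use of pathwise uniqueness appears in~\cite{NZZ}, for Hartree equations.

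We depart from~\cite{BB,ST} in two ways. We ask only for convergence in probability, which requires no rates and no iteration. We also observe that the limit belongs to a uniqueness class which is invariant under time translations.

To describe this class, let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $h$ and $(e_j)$ an orthonormal basis of eigenfunctions. For $\theta\in\R$, let $\Hc^\theta$ be the space of series $u=\sum_j\alpha_je_j$ with
\[
\|u\|_{\Hc^\theta}^2:=\sum_j\lambda_j^\theta|\alpha_j|^2<\infty .
\]
Thus $\Hc^0=L^2$, and $\Hc^1$ is the form domain of $h$, with $\|\varphi\|_{\Hc^1}^2=\int|\varphi'|^2+V|\varphi|^2$. We set
\[
P_Nu=\sum_{j\leq N}\alpha_je_j,\qquad X=L^4\cap L^\infty,\qquad\|u\|_X=\max(\|u\|_{L^4},\|u\|_{L^\infty}).
\]
Since $s>1$, we have $\Hc^1\subset L^1\cap L^2$, hence $L^p\subset\Hc^{-1}$ for $2\leq p\leq\infty$. We take $\Hc^{-1}$ as the ambient space. By duality, the norms of these $L^p$ spaces and of $\Hc^\theta$, $\theta\geq-1$, are lower semicontinuous on $\Hc^{-1}$ when extended by $+\infty$. Together with the continuity of $F:L^6\to L^2$, this makes the integrands below measurable. All measures are understood to be completed.

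\begin{definition}[\textbf{Solutions}]\label{def:sol}\mbox{}\\
Let $J\ni0$ be an interval, $f\in\Hc^{-1}$ and $r\in L^1_{\rm loc}(J;L^2)$. A solution with datum $f$ and source $r$ is a function $u\in C(J;\Hc^{-1})$ such that $\|u(t)\|_X^3$ is locally integrable on $J$ and
\begin{equation}\label{eq:Duhamel}
u(t)=e^{-\im th}f-\im\int_0^te^{-\im(t-\tau)h}\big(F(u(\tau))+r(\tau)\big)\,d\tau,\qquad t\in J.
\end{equation}
When $r=0$ we call $u$ a solution of~\eqref{eq:NLS}.
\end{definition}

The integral converges in $L^2$, because $\|F(u)\|_{L^2}\leq\|u\|_X^3$.

\subsection{Grand-canonical measures}
Let $\mu_0$ be the Gaussian measure under which the $\alpha_j$ are independent, with densities $\pi^{-1}\lambda_je^{-\lambda_j|\alpha_j|^2}$ on $\C$. We shall see that it lives on $X\cap\Hc^\theta$ for all
\[
\theta<\theta_s:=\frac12-\frac1s,
\]
and that the renormalized mass
\[
\Mc(u):=\lim_{N\to\infty}\Mc_N(u),\qquad\Mc_N(u):=\sum_{j\leq N}\big(|\alpha_j|^2-\lambda_j^{-1}\big),
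\]
exists in $\R$ almost surely. We put $\Mc=+\infty$ where it does not. For $s>2$ one has $\Mc(u)=\|u\|_{L^2}^2-\Tr h^{-1}$.

\begin{proposition}[\textbf{Grand-canonical measures}]\label{pro:gc}\mbox{}\\
Let $m>0$. In each of the following cases there is $0<Z<\infty$ such that $\mu$ is a probability measure:
\[
d\mu(u)=\frac1Z\begin{cases}
e^{-\frac12\|u\|_{L^4}^4}\,d\mu_0(u)&\text{defocusing, }s>1,\\[2pt]
e^{\frac12\|u\|_{L^4}^4}\,\one_{\{\|u\|_{L^2}^2\leq m\}}\,d\mu_0(u)&\text{focusing, }s>2,\\[2pt]
e^{\frac12\|u\|_{L^4}^4}\,\one_{\{|\Mc(u)|\leq m\}}\,d\mu_0(u)&\text{focusing, }1<s\leq2.
\end{cases}
\]
\end{proposition}

We include a proof, but the result is essentially known. The defocusing measure was constructed in~\cite{BTT13,LNR}, and the focusing one in~\cite{BTT13,RSTW} for $s=2$ and in~\cite{DR} for $s>8/5$. The full range $s>1$ is due, for $V=|x|^s$, to Dinh, Rougerie, Tolomeo and Wang~\cite{DRTW}, who use the Bou\'e--Dupuis formula.

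The next statement contains~\cite[Theorem~2.3]{DR}.

\begin{theorem}[\textbf{Invariance of grand-canonical measures}]\label{thm:gc}\mbox{}\\
Let $s>1$, with either sign in~\eqref{eq:NLS}. There is a set $\Sigma\subset\bigcap_{\theta<\theta_s}\Hc^\theta$, depending only on $V$ and on the sign, with the following properties.

\smallskip
\noindent(1) $\mu(\Sigma)=1$.

\smallskip
\noindent(2) For $f\in\Sigma$, equation~\eqref{eq:NLS} has a global solution $\Phi(t)f$ with datum $f$, continuous in $\Hc^\theta$ for all $\theta<\theta_s$. It is the only solution with this datum on any interval containing $0$. The maps $\Phi(t)$ form a group of bijections of $\Sigma$. For $f,\tilde f\in\Sigma$, $T>0$ and $p\in\{2,4\}$,
\begin{equation}\label{eq:dependence}
\sup_{|t|\leq T}\big\|\Phi(t)f-\Phi(t)\tilde f-e^{-\im th}(f-\tilde f)\big\|_{L^2}\leq K\big\|e^{-\im th}(f-\tilde f)\big\|_{L^3([-T,T];L^p)},
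\end{equation}
where $K$ depends only on $T$ and on a bound for the $L^3([-T,T];X)$ norms of the two solutions.

\smallskip
\noindent(3) $\mu(\Phi(t)A)=\mu(A)$ for all measurable $A\subset\Sigma$ and $t\in\R$.

\smallskip
\noindent(4) For each $\theta<\theta_s$ there are $C>0$ and $\omega:\Sigma\to(0,\infty)$ such that
\[
\|\Phi(t)f\|_{\Hc^\theta}\leq C\big(\omega(f)+\log^{1/2}(1+|t|)\big),\qquad f\in\Sigma,\ t\in\R.
\]
\end{theorem}

For $p=2$, estimate~\eqref{eq:dependence} is a Lipschitz bound in $L^2$. When $s>2$, interpolating it with (4) gives a H\"older bound in $\Hc^\theta$. For $p=4$ it applies to data whose difference is not in $L^2$, like the stability estimate in~\cite[Proposition~5.2]{DR}. The local theorems of~\cite{DR}, whose constants depend on the data alone, are neither used nor reproved here. Remark~\ref{rem:same} checks that the solutions they provide coincide with ours.

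\subsection{Canonical measures}
As in the work of Oh and Quastel~\cite{OQ} and in~\cite{DR}, we fix the mass by letting $\eps\to0$ in the conditional probabilities
\[
\mu_0^{m,\eps}:=\mu_0\big(\,\cdot\;\big|\;|\Mc-m|<\eps\big).
\]

\begin{theorem}[\textbf{Canonical Gibbs measures}]\label{thm:c}\mbox{}\\
Let $s>1$ and $m\in\R$, with $m>-\Tr h^{-1}$ if $s>2$. As $\eps\to0$, the measures $\mu_0^{m,\eps}$ converge weakly on $\Hc^\theta$, $\theta<\theta_s$, to a probability measure $\mu_0^m$ carried by $\{\Mc=m\}$. For either sign there is $0<Z^m<\infty$ such that
\[
d\mu^m(u)=\frac1{Z^m}e^{\mp\frac12\|u\|_{L^4}^4}\,d\mu_0^m(u)
\]
is a probability measure. Theorem~\ref{thm:gc} holds with $\mu^m$ in place of $\mu$, for the same $\Sigma$ and $\Phi$.
\end{theorem}

In~\cite[Proposition~6.1]{DR}, $\mu_0^m$ is the measure whose finite-dimensional marginals are the limits of those of $\mu_0^{m,\eps}$. It is therefore the same as ours, and Theorem~\ref{thm:c} contains~\cite[Theorem~2.4]{DR}.

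\subsection{An extension of the main results}
Since no dispersive estimate is used, the degree of the nonlinearity plays no role in the dynamics. Both theorems hold for the defocusing nonlinearities $|u|^{\kappa-2}u$ with $\kappa\geq4$, see Remark~\ref{rem:powers}. This includes the large powers left open in~\cite[Section~2.4]{DR}.

\subsection{Organization of the paper}
In Section~\ref{sec:gc} we construct the grand-canonical measures and isolate three properties on which the dynamics rests. Section~\ref{sec:dyn} derives Theorem~\ref{thm:gc} from these properties. Section~\ref{sec:c} verifies them for the canonical measures.

\section{Grand-canonical measures}\label{sec:gc}

\subsection{Basic estimates}
All the upper bounds we need on $h^{-1}$ come from the fundamental theorem of calculus. For $\varphi\in\Hc^1$,
\begin{equation}\label{eq:FTC}
|\varphi(x)|^2\leq2\min\Big(\int_{-\infty}^x|\varphi\varphi'|,\int_x^\infty|\varphi\varphi'|\Big)\leq\|\varphi\|_{L^2}\|\varphi'\|_{L^2}.
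\end{equation}

\begin{lemma}[\textbf{The covariance}]\label{lem:cov}\mbox{}\\
We have $\Tr h^{-\gamma}<\infty$ for $\gamma>\frac12+\frac1s$, and $\Tr h^{-1}=\infty$ if $s\leq2$. Moreover,
\begin{equation}\label{eq:cov}
g(x):=\sum_j\frac{|e_j(x)|^2}{\lambda_j}\leq C\langle x\rangle^{-s/2},\qquad\sum_j\frac{|e_j(x)-e_j(y)|^2}{\lambda_j}\leq|x-y|.
\end{equation}
In particular $g\in L^2\cap L^\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda\geq\lambda_1$. On the span of the $e_j$ with $\lambda_j\leq\Lambda$, \eqref{eq:FTC} gives $|\varphi(x)|^2\leq\Lambda^{1/2}\|\varphi\|_{L^2}^2$, which means that $\sum_{\lambda_j\leq\Lambda}|e_j(x)|^2\leq\Lambda^{1/2}$. Each of these $e_j$ satisfies $\int V|e_j|^2\leq\Lambda$, so it has at least half of its mass in $\{V\leq2\Lambda\}$. Integrating over this set, we get
\[
\#\{j:\lambda_j\leq\Lambda\}\leq2\Lambda^{1/2}\,|\{V\leq2\Lambda\}|\leq C\Lambda^{\frac12+\frac1s},
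\]
and the first claim follows. If $s\leq2$, then $V\leq C(1+x^2)$, and the min-max principle gives $\lambda_j\leq Cj$. This proves the second claim.

Since $(\lambda_j^{-1/2}e_j)$ is an orthonormal basis of $\Hc^1$, the sums in~\eqref{eq:cov} are the squared norms of the functionals $\varphi\mapsto\varphi(x)$ and $\varphi\mapsto\varphi(x)-\varphi(y)$ on $\Hc^1$. For the latter, $|\varphi(x)-\varphi(y)|^2\leq|x-y|\,\|\varphi'\|_{L^2}^2$. For the former, if $x\geq1$,
\[
|\varphi(x)|^2\leq C\langle x\rangle^{-s/2}\int_x^\infty2\sqrt V\,|\varphi\varphi'|\leq C\langle x\rangle^{-s/2}\|\varphi\|_{\Hc^1}^2 .
\]
The case $x\leq-1$ is symmetric. For $|x|\leq1$, \eqref{eq:FTC} gives $|\varphi(x)|^2\leq\lambda_1^{-1/2}\|\varphi\|_{\Hc^1}^2$.
\end{proof}

For $\theta<\theta_s$, put $c_\theta=\lambda_1^{1-\theta}/8$. Since $\Tr h^{\theta-1}<\infty$,
\begin{equation}\label{eq:exp}
\int e^{4c_\theta\|u\|_{\Hc^\theta}^2}\,d\mu_0=\prod_j\big(1-4c_\theta\lambda_j^{\theta-1}\big)^{-1}<\infty .
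\end{equation}
In particular $\mu_0(\Hc^\theta)=1$. To see that the samples are bounded we use the Sobolev embedding $W^{1/4,8}(\R)\subset L^\infty(\R)$, see~\cite[Theorem~8.2]{DPV}:
\begin{equation}\label{eq:Sobolev}
\|w\|_{L^\infty}^8\leq C\int|w|^8+C\iint\frac{|w(x)-w(y)|^8}{|x-y|^3}\,dx\,dy.
\end{equation}

\begin{lemma}[\textbf{Boundedness of the Gaussian field}]\label{lem:X}\mbox{}\\
We have $\int\|u\|_X^8\,d\mu_0<\infty$, and $\int\|u-P_Nu\|_X^8\,d\mu_0\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $g_N=\sum_{j>N}\lambda_j^{-1}|e_j|^2$. By dominated convergence, $\int g_N^2\to0$. For $N'>N$ put $w=P_{N'}u-P_Nu$. Then $w(x)$ and $w(x)-w(y)$ are centered complex Gaussian variables, with variances at most
\[
g_N(x)\qquad\text{and}\qquad\min\big(|x-y|,\,4\max(g_N(x),g_N(y))\big).
\]
A complex Gaussian variable of variance $v$ has eighth moment $24v^4$. Writing $\E$ for the $\mu_0$-expectation, and using Cauchy--Schwarz for the first bound, we get
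\[
\E\|w\|_{L^4}^8=\iint\E\big[|w(x)|^4|w(y)|^4\big]\,dx\,dy\leq24\Big(\int g_N^2\Big)^2,\qquad\E\int|w|^8\leq24\|g\|_{L^\infty}^2\int g_N^2 .
\]
Since $\int_\R\min(|z|,b)^4|z|^{-3}\,dz=2b^2$, we also have
\[
\E\iint\frac{|w(x)-w(y)|^8}{|x-y|^3}\,dx\,dy\leq48\iint\frac{\min(|x-y|,4g_N(x))^4}{|x-y|^3}\,dx\,dy=C\int g_N^2 .
\]
By~\eqref{eq:Sobolev}, $(P_Nu)$ is a Cauchy sequence in $L^8(\mu_0;X)$. Its limit is $u$, because $P_Nu\to u$ in $\Hc^{-1}$.
\end{proof}

\begin{lemma}[\textbf{Renormalized mass}]\label{lem:mass}\mbox{}\\
The sequence $\Mc_N$ converges $\mu_0$-almost surely. If $m>-\Tr h^{-1}$ and $\eps>0$, then $\mu_0(|\Mc-m|<\eps)>0$.
\end{lemma}

\begin{proof}
The summands of $\Mc_N$ are independent and centered, and their variances $\lambda_j^{-2}$ are summable. This gives the convergence. Choose $N$ so large that $m>-\sum_{j\leq N}\lambda_j^{-1}$ and $\mu_0(|\Mc-\Mc_N|<\eps/2)>0$. The $|\alpha_j|^2$ are independent exponential variables, so $\mu_0(|\Mc_N-m|<\eps/2)>0$ as well. These two events are independent, so their intersection has positive measure.
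\end{proof}

\subsection{Focusing measure}
We use the Gaussian concentration inequality~\cite[Theorem~5.6]{BLM}. If $\xi\in\C^N$ has density $\pi^{-N}e^{-|\xi|^2}$ and $\Psi:\C^N\to\R$ is $L$-Lipschitz, then
\begin{equation}\label{eq:conc}
\PP\big(\Psi(\xi)>\E\Psi(\xi)+b\big)\leq e^{-b^2/L^2},\qquad b>0.
\end{equation}

\begin{lemma}[\textbf{Exponential integrability under a mass cutoff}]\label{lem:foc}\mbox{}\\
For all $m\in\R$ and $q>0$,
\[
\sup_N\int_{\{\Mc\leq m\}}e^{q\|P_Nu\|_{L^4}^4}\,d\mu_0<\infty .
\]
\end{lemma}

\begin{proof}
For $\nu>0$ we bound the cutoff by $e^{\nu m}e^{-\nu\Mc}$. The weight $e^{-\nu\Mc}$ shifts the chemical potential by $\nu$, since for each mode
\[
e^{-\nu(|\alpha|^2-1/\lambda)}\cdot\frac\lambda\pi e^{-\lambda|\alpha|^2}=\frac{e^{\nu/\lambda}}{1+\nu/\lambda}\cdot\frac{\lambda+\nu}\pi e^{-(\lambda+\nu)|\alpha|^2}.
\]
Apply this to the first $n\geq N$ modes and let $n\to\infty$. By Fatou's lemma,
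\begin{equation}\label{eq:tilt}
\mu_0\big(\|P_Nu\|_{L^4}>R,\ \Mc\leq m\big)\leq e^{\nu m}\,\Gamma_\nu\,\PP\big(\|\varphi_\xi\|_{L^4}>R\big),
\end{equation}
where $\xi$ is as in~\eqref{eq:conc} and
\[
\Gamma_\nu=\prod_j\frac{e^{\nu/\lambda_j}}{1+\nu/\lambda_j},\qquad\varphi_\xi=\sum_{j\leq N}\frac{\xi_j\,e_j}{\sqrt{\lambda_j+\nu}}.
\]
Because $s>1$, we can fix $\gamma$ with $\max(1,\frac12+\frac1s)<\gamma<\frac32$. For $x\geq0$ we have $x-\log(1+x)\leq\min(x,x^2)\leq x^\gamma$. Hence $\log\Gamma_\nu\leq\nu^\gamma\Tr h^{-\gamma}$.

Next, $\|\varphi_\xi\|_{\Hc^1}^2+\nu\|\varphi_\xi\|_{L^2}^2=|\xi|^2$, so~\eqref{eq:FTC} gives
\[
\|\varphi_\xi\|_{L^4}^4\leq\|\varphi_\xi\|_{L^2}^3\|\varphi_\xi'\|_{L^2}\leq\nu^{-3/2}|\xi|^4 .
\]
Thus the norm $\xi\mapsto\|\varphi_\xi\|_{L^4}$ is $\nu^{-3/8}$-Lipschitz. Its mean is at most $R_0=(2\int g^2)^{1/4}$, since $\E|\varphi_\xi(x)|^4\leq2g(x)^2$. For $R\geq2R_0$, \eqref{eq:conc} therefore bounds~\eqref{eq:tilt} by
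\[
\exp\Big(\nu m+\nu^\gamma\Tr h^{-\gamma}-\tfrac14\nu^{3/4}R^2\Big).
\]
Choose $\nu^{3/4}=12qR^2$. The last term equals $-3qR^4$, and the first two are $O(R^{8\gamma/3})=o(R^4)$. So the left side of~\eqref{eq:tilt} is at most $e^{-2qR^4}$ for large $R$, uniformly in $N$, which proves the lemma.
\end{proof}

\subsection{Approximating measures}
Set
\[
G(u)=e^{\mp\frac12\|u\|_{L^4}^4},\qquad G_N(u)=G(P_Nu),
\]
and consider the Galerkin equation
\begin{equation}\label{eq:Galerkin}
\im\partial_tu=hu+P_NF(P_Nu).
\end{equation}
For $u\in X$ its right side is $hu+F(u)+D_N(u)$, with the defect
\[
D_N(u):=P_NF(P_Nu)-F(u).
\]
We put $D_N=0$ outside $X$. For $z,\tilde z\in\C$ we have $|F(z)-F(\tilde z)|\leq3\max(|z|,|\tilde z|)^2|z-\tilde z|$. H\"older's inequality then gives
\begin{equation}\label{eq:Lip}
\|F(u)-F(\tilde u)\|_{L^2}\leq3\big(\|u\|_X^2+\|\tilde u\|_X^2\big)\big(\|w\|_{L^2}+\|\zeta\|_{L^p}\big)\quad\text{if }u-\tilde u=w+\zeta,\ p\in\{2,4\}.
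\end{equation}

\begin{lemma}[\textbf{Galerkin dynamics}]\label{lem:Galerkin}\mbox{}\\
Equation~\eqref{eq:Galerkin} defines a continuous global flow $\Phi_N$ on $\Hc^{-1}$. It conserves $\|P_Nu\|_{L^2}$ and $\Mc(u)$, and it preserves the measure $G_N\mu_0$.
\end{lemma}

\begin{proof}
The modes $j>N$ rotate, $\alpha_j(t)=e^{-\im t\lambda_j}\alpha_j(0)$, which preserves their moduli and their joint law. The other modes solve the closed Hamiltonian system $\im\dot\alpha_j=\partial H_N/\partial\overline{\alpha_j}$, where
\[
H_N=\sum_{j\leq N}\lambda_j|\alpha_j|^2\pm\tfrac12\|P_Nu\|_{L^4}^4 .
\]
This system conserves $\sum_{j\leq N}|\alpha_j|^2$, so it is global. By Liouville's theorem it preserves $e^{-H_N}d\alpha_1\cdots d\alpha_N$. Up to a constant, $G_N\mu_0$ is the product of this measure and the law of the high modes. Finally, $\Mc_n$ is conserved for every $n\geq N$, hence so is $\Mc$.
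\end{proof}

\begin{definition}[\textbf{Admissible reference measures}]\label{def:adm}\mbox{}\\
A Borel probability measure $\rho$ on $\Hc^{-1}$ is admissible if:

\smallskip
\noindent(A1) $\int\|u\|_X^8\,d\rho<\infty$, $\int\|u-P_Nu\|_X^8\,d\rho\to0$, and $\int e^{2c_\theta\|u\|_{\Hc^\theta}^2}d\rho<\infty$ for all $\theta<\theta_s$;

\smallskip
\noindent(A2) $\sup_N\int G_N^4\,d\rho<\infty$;

\smallskip
\noindent(A3) $\Phi_N$ preserves $G_N\rho$, for every $N\geq1$.
\end{definition}

\begin{lemma}[\textbf{Approximating measures}]\label{lem:approx}\mbox{}\\
Let $\rho$ be admissible. Then $G\rho$ and $G_N\rho$ can be normalized to probability measures $\mu$ and $\mu_N$, which are equivalent to $\rho$. They satisfy
\begin{equation}\label{eq:approx}
\delta_N:=\sup_A|\mu_N(A)-\mu(A)|\to0,\qquad\sup_N\int\|u\|_X^3\,d\mu_N<\infty,\qquad\int\|D_N(u)\|_{L^2}\,d\mu_N\to0,
\end{equation}
and, for $\theta<\theta_s$,
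\begin{equation}\label{eq:moments}
\int\Big(\|u\|_X^6+e^{c_\theta\|u\|_{\Hc^\theta}^2}\Big)\,d\mu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By (A1), $0<G<\infty$ almost surely and $G_N\to G$ in $\rho$-measure. By (A2), it follows that $G\in L^4(\rho)$ and that $G_N\to G$ in $L^1(\rho)$. So the normalizing constants converge to $\int G\,d\rho\in(0,\infty)$, and $\delta_N\to0$. By~\eqref{eq:Lip},
\[
\|D_N(u)\|_{L^2}\leq3\big(\|P_Nu\|_X^2+\|u\|_X^2\big)\|P_Nu-u\|_X+\|(1-P_N)F(u)\|_{L^2}.
\]
The first term tends to zero in $L^2(\rho)$ by (A1) and H\"older's inequality. So does the second, which tends to zero pointwise and is dominated by $\|u\|_X^3$. The densities of $\mu_N$ and $\mu$ are bounded in $L^4(\rho)$, so the remaining claims follow from H\"older's inequality and (A1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:gc}]
Let $I=\R$ in the defocusing case. In the focusing case let $I=(-\infty,m-\Tr h^{-1}]$ if $s>2$, and $I=[-m,m]$ if $s\leq2$. By Lemma~\ref{lem:mass} we may define
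\begin{equation}\label{eq:rho}
\rho=\mu_0(\,\cdot\mid\Mc\in I).
\end{equation}
This measure is admissible. Indeed, (A1) follows from Lemma~\ref{lem:X} and~\eqref{eq:exp}, and (A3) from Lemma~\ref{lem:Galerkin}. Property (A2) follows from $G_N\leq1$ in the defocusing case and from Lemma~\ref{lem:foc} in the focusing case. The measure $\mu$ of Lemma~\ref{lem:approx} is the one in the statement.
\end{proof}

\section{Cauchy problem and invariant measure}\label{sec:dyn}

\subsection{Deterministic estimates}
The following lemma takes the place of the local theory.

\begin{lemma}[\textbf{Stability and uniqueness}]\label{lem:stab}\mbox{}\\
Let $u,\tilde u$ be solutions on a compact interval $J$, with data $f,\tilde f$ and sources $r,\tilde r$. Put
\[
a(t)=3\big(\|u(t)\|_X^2+\|\tilde u(t)\|_X^2\big),\qquad\zeta(t)=e^{-\im th}(f-\tilde f).
\]
Then, for $p\in\{2,4\}$,
\[
\sup_J\|u-\tilde u-\zeta\|_{L^2}\leq e^{\int_Ja}\int_J\big(\|r-\tilde r\|_{L^2}+a\|\zeta\|_{L^p}\big)\,dt.
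\]
In particular, \eqref{eq:NLS} has at most one solution on $J$ with a given datum.
\end{lemma}

\begin{proof}
By~\eqref{eq:Duhamel}, $w=u-\tilde u-\zeta$ belongs to $C(J;L^2)$. Since $e^{-\im th}$ is unitary, \eqref{eq:Lip} gives
\[
\|w(t)\|_{L^2}\leq\Big|\int_0^t\big(a\|w\|_{L^2}+a\|\zeta\|_{L^p}+\|r-\tilde r\|_{L^2}\big)\,d\tau\Big|.
\]
As $a\in L^1(J)$, Gronwall's lemma applies.
\end{proof}

The next bound is needed only to reach positive $\theta$ when $s>2$. Its proof is the classical nonlinear interpolation argument, see~\cite{Tar}.

\begin{lemma}[\textbf{The nonlinearity in $\Hc^\theta$}]\label{lem:Moser}\mbox{}\\
If $0<\theta<1$ and $u\in L^\infty\cap\Hc^\theta$, then $\|F(u)\|_{\Hc^\theta}\leq3\|u\|_{L^\infty}^2\|u\|_{\Hc^\theta}$.
\end{lemma}

\begin{proof}
Minimizing mode by mode, we find
\[
\Kc(\tau,u):=\min_{\varphi\in\Hc^1}\big(\|u-\varphi\|_{L^2}^2+\tau\|\varphi\|_{\Hc^1}^2\big)=\sum_j\frac{\tau\lambda_j}{1+\tau\lambda_j}|\alpha_j|^2 .
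\]
Hence $\int_0^\infty\Kc(\tau,u)\tau^{-1-\theta}d\tau=\frac\pi{\sin\pi\theta}\|u\|_{\Hc^\theta}^2$. Let $\psi:\C\to\C$ be the projection onto the closed disc of radius $\|u\|_{L^\infty}$, followed by $F$. It vanishes at $0$, is Lipschitz with constant $L=3\|u\|_{L^\infty}^2$, and satisfies $\psi(u)=F(u)$. Therefore
\[
\|F(u)-\psi(\varphi)\|_{L^2}\leq L\|u-\varphi\|_{L^2},\qquad\|\psi(\varphi)\|_{\Hc^1}\leq L\|\varphi\|_{\Hc^1}.
\]
This gives $\Kc(\tau,F(u))\leq L^2\Kc(\tau,u)$, and we integrate in $\tau$.
\end{proof}

\subsection{Measure invariance and global well-posedness}\label{sec:global}
In this subsection $\rho$ is any admissible measure, and $\mu,\mu_N$ are as in Lemma~\ref{lem:approx}.

\begin{proposition}[\textbf{Convergence of the Galerkin flows}]\label{pro:conv}\mbox{}\\
For $\mu$-almost every $f$, equation~\eqref{eq:NLS} has a global solution $u$ with datum $f$. It depends measurably on $f$, and $u(t)$ has law $\mu$ for every $t\in\R$.
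\end{proposition}

\begin{proof}
\textbf{Step 1, bounds from stationarity.} Fix $T>0$, write $u_N(t)=\Phi_N(t)f$, and set
\[
Y_N(f)=\int_{-T}^T\|u_N(t)\|_X^3\,dt,\qquad\eps_N(f)=\int_{-T}^T\|D_N(u_N(t))\|_{L^2}\,dt.
\]
Since $\Phi_N$ preserves $\mu_N$, Fubini's theorem and~\eqref{eq:approx} give $\int Y_N\,d\mu_N\leq CT$ and $\int\eps_N\,d\mu_N\to0$. Markov's inequality and $\delta_N\to0$ then yield
\begin{equation}\label{eq:tight}
\limsup_{N\to\infty}\mu(Y_N>K)\leq\frac{CT}K\quad\text{for all }K>0,\qquad\eps_N\to0\text{ in $\mu$-measure}.
\end{equation}
As $\mu$ and $\mu_N$ are equivalent, $Y_N$ is finite for $\mu$-almost every $f$. For such $f$, the function $u_N$ is a solution on $[-T,T]$ with datum $f$ and source $D_N(u_N)$.

\medskip
\noindent\textbf{Step 2, convergence.} Let $v_N=u_N-e^{-\im th}f$, and denote by $\|\cdot\|_T$ the norm of $C([-T,T];L^2)$. Lemma~\ref{lem:stab} and the inequality $x^2\leq1+x^3$ give
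\[
\|v_N-v_{N'}\|_T\leq e^{12T+3Y_N+3Y_{N'}}(\eps_N+\eps_{N'}).
\]
By~\eqref{eq:tight}, for all $\eta,K>0$,
\[
\limsup_{N,N'\to\infty}\mu\big(\|v_N-v_{N'}\|_T>\eta\big)\leq\frac{2CT}K .
\]
Letting $K\to\infty$, we see that $(v_N)$ is Cauchy in $\mu$-measure with values in $C([-T,T];L^2)$, so it converges in measure. The limits for $T=1,2,\dots$ are almost surely compatible and define a measurable map $f\mapsto v\in C(\R;L^2)$. Put $u=e^{-\im th}f+v$.

\medskip
\noindent\textbf{Step 3, the law of $u(t)$.} Let $\phi$ be bounded and continuous on $\Hc^{-1}$. Step~2, $\delta_N\to0$ and the invariance of $\mu_N$ give
\[
\int\phi(u(t))\,d\mu=\lim_N\int\phi(u_N(t))\,d\mu=\lim_N\int\phi(u_N(t))\,d\mu_N=\lim_N\int\phi\,d\mu_N=\int\phi\,d\mu .
\]
So $u(t)$ has law $\mu$. By Fubini's theorem and~\eqref{eq:moments}, $Y=\int_{-T}^T\|u(t)\|_X^3\,dt$ is almost surely finite.

\medskip
\noindent\textbf{Step 4, the equation.} By~\eqref{eq:Lip},
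\[
\int_{-T}^T\|F(u_N)+D_N(u_N)-F(u)\|_{L^2}\,dt\leq\eps_N+(12T+3Y_N+3Y)\|v_N-v\|_T .
\]
The right side tends to zero in measure, by~\eqref{eq:tight} and Step~2. Along a subsequence, both this quantity and $\|v_N-v\|_T$ tend to zero almost surely. Passing to the limit in~\eqref{eq:Duhamel}, we find that $u$ solves~\eqref{eq:NLS} on $[-T,T]$. This holds almost surely for all integers $T$.
\end{proof}

\begin{lemma}[\textbf{Growth in time}]\label{lem:growth}\mbox{}\\
Let $-1\leq\theta<\theta_s$. For $\mu$-almost every $f$, the solution of Proposition~\ref{pro:conv} satisfies
\begin{equation}\label{eq:growth}
u\in C(\R;\Hc^\theta),\qquad\sup_{t\in\R}\Big(\|u(t)\|_{\Hc^\theta}-(8/c_\theta)^{1/2}\log^{1/2}(1+|t|)\Big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|F(f)\|_{\Hc^\theta}\leq C(\|f\|_X^3+\|f\|_{\Hc^\theta}^3)$, by the embedding $L^2\subset\Hc^\theta$ if $\theta\leq0$ and by Lemma~\ref{lem:Moser} if $\theta>0$. Thus $\int\|F(f)\|_{\Hc^\theta}^2\,d\mu<\infty$, by~\eqref{eq:moments}. Since $u(t)$ has law $\mu$, almost surely $f\in\Hc^\theta$ and $F(u)\in L^2_{\rm loc}(\R;\Hc^\theta)$. Then~\eqref{eq:Duhamel} shows that $u\in C(\R;\Hc^\theta)$.

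For $k\geq1$ let $t_k=k^{1/4}$ and $B_k=\int_{t_k}^{t_{k+1}}\|F(u(t))\|_{\Hc^\theta}\,dt$. By Cauchy--Schwarz and Fubini,
\[
\int B_k^2\,d\mu\leq C(t_{k+1}-t_k)^2\leq Ck^{-3/2}.
\]
In view of~\eqref{eq:moments}, the sum
\[
S(f)=\sum_{k\geq1}\Big(k^{-2}e^{c_\theta\|u(t_k)\|_{\Hc^\theta}^2}+B_k^2\Big)
\]
is integrable, hence almost surely finite. If $t_k\leq t\leq t_{k+1}$, then $k^2\leq t^8$, and Duhamel's formula gives
\[
\|u(t)\|_{\Hc^\theta}\leq\|u(t_k)\|_{\Hc^\theta}+B_k\leq c_\theta^{-1/2}\big(\log S+8\log t\big)^{1/2}+S^{1/2}.
\]
This proves the bound for $t\geq1$. The case $t\leq-1$ is identical, and $u$ is bounded in $\Hc^\theta$ on $[-1,1]$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gc}]
Let $\Sigma$ be the set of $f\in\Hc^{-1}$ for which~\eqref{eq:NLS} has a global solution satisfying~\eqref{eq:growth} for every rational $\theta\in[-1,\theta_s)$. This definition involves no measure. By Lemma~\ref{lem:stab} the solution is unique on every interval containing $0$, and we denote it by $\Phi(t)f$. Item (4) and continuity in time hold by definition, since the spaces $\Hc^\theta$ are nested. Estimate~\eqref{eq:dependence} follows from Lemma~\ref{lem:stab} and H\"older's inequality in time.

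If $u$ is such a solution and $t_0\in\R$, then $u(t_0+\cdot)$ is a global solution with datum $u(t_0)$. It satisfies~\eqref{eq:growth}, because $1+|t+t_0|\leq(1+|t|)(1+|t_0|)$. Hence $\Phi(t_0)\Sigma\subset\Sigma$, and uniqueness gives $\Phi(t)\Phi(t_0)=\Phi(t+t_0)$. This completes (2).

Item (1) follows from Proposition~\ref{pro:conv} and Lemma~\ref{lem:growth}, applied to the admissible measure~\eqref{eq:rho}. Finally, $\Phi(t)A=\{f\in\Sigma:\Phi(-t)f\in A\}$, and $\Phi(-t)f$ has law $\mu$. This is (3).
\end{proof}

\begin{remark}[Comparison with the solutions of Dinh and Rougerie]\label{rem:same}
For $f\in\Sigma$, the local solutions constructed in~\cite{DR} coincide with $\Phi(t)f$. By Lemma~\ref{lem:stab}, it suffices to see that they belong to $L^3_tX$.

For $s>2$, the solutions of~\cite[Proposition~4.1]{DR} lie in $C_tL^2\cap L^4_tL^\infty\subset L^3_tX$. For $s\leq2$, those of~\cite[Proposition~5.2]{DR} lie in $L^8_tL^4$, so their nonlinearity is in $L^{8/7}_tL^{4/3}$. The nonlinearity of $\Phi(t)f$ is in $L^1_tL^2$. The Strichartz estimates recalled in~\cite[Appendix~B]{DR} place both Duhamel terms in $L^8_tL^4\cap L^4_tL^\infty$. So the two solutions differ by an element of $L^3_tX$, as required. This comparison is not used in our proofs.\hfill$\diamond$
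\end{remark}

\section{Canonical measures}\label{sec:c}

It remains to construct $\mu_0^m$ and to check that it is admissible. By Lemma~\ref{lem:cov}, the hypothesis of Theorem~\ref{thm:c} reads $m>-\Tr h^{-1}$ for all $s>1$.

\subsection{Gaussian measure with a fixed renormalized mass}
Write $u=\alpha_1e_1+u^\perp$ and $\Mc=|\alpha_1|^2+\Mc'$, where $\Mc'$ depends only on $u^\perp$. For $m\in\R$ let $b_m=m-\Mc'$, and define
\[
W_m=\lambda_1e^{-\lambda_1b_m}\one_{\{b_m>0\}},\qquad U_mu=\sqrt{b_m}\,\frac{\alpha_1}{|\alpha_1|}\,e_1+u^\perp\quad\text{on }\{b_m>0\}.
\]
Let $\sigma_m$ be the image of the measure $W_m\mu_0$ under $U_m$. It is carried by $\{\Mc=m\}$.

Under $\mu_0$, the variable $|\alpha_1|^2$ has density $\lambda_1e^{-\lambda_1b}$ on $\{b>0\}$, and it is independent of $(\alpha_1/|\alpha_1|,u^\perp)$. The change of variable $b=m-\Mc'$ therefore gives
\begin{equation}\label{eq:disint}
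\int_{\{\Mc\in I\}}\phi\,d\mu_0=\int_I\Big(\int\phi\,d\sigma_m\Big)\,dm
\end{equation}
for every interval $I$ and every Borel function $\phi$ that is nonnegative or bounded.

\begin{lemma}[\textbf{The conditioned Gaussian measure}]\label{lem:cond}\mbox{}\\
Let $m>-\Tr h^{-1}$. Then $\sigma_m$ is finite and nonzero, and its normalization $\mu_0^m$ is the weak limit of $\mu_0^{m,\eps}$ on $\Hc^\theta$ for all $\theta<\theta_s$. Moreover, if $\nn$ is a Borel seminorm on $\Hc^{-1}$ with values in $[0,\infty]$ and $\Psi:[0,\infty]\to[0,\infty]$ is nondecreasing, then
\begin{equation}\label{eq:transfer}
\int\Psi(\nn(u))\,d\sigma_m\leq e^{\lambda_1}\int_{\{\Mc\leq m+1\}}\Psi\big(\nn(u)+\nn(e_1)\big)\,d\mu_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $W_m\leq\lambda_1$, and $\mu_0(b_m>0)\geq\mu_0(\Mc<m)>0$ by Lemma~\ref{lem:mass}. So $\sigma_m$ is finite and nonzero.

Let $\phi$ be bounded and continuous on $\Hc^\theta$. The law of $\Mc'$ has no atoms, because $\Mc'$ contains the independent summand $|\alpha_2|^2$. Hence, for almost every $u$, the bounded function $m'\mapsto W_{m'}(u)\phi(U_{m'}u)$ is continuous at $m$. By dominated convergence, so is $m'\mapsto\int\phi\,d\sigma_{m'}$. Then~\eqref{eq:disint} gives
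\[
\frac1{2\eps}\int_{\{|\Mc-m|<\eps\}}\phi\,d\mu_0\longrightarrow\int\phi\,d\sigma_m .
\]
Dividing by the same relation for $\phi=1$ proves the weak convergence.

Finally let $0\leq\delta\leq1$. On $\{b_m>0\}$ we have $W_m\leq e^{\lambda_1}W_{m+\delta}$, and $U_mu-U_{m+\delta}u=\beta e_1$ with $|\beta|\leq1$. Therefore
\[
\int\Psi(\nn(u))\,d\sigma_m\leq e^{\lambda_1}\int\Psi\big(\nn(u)+\nn(e_1)\big)\,d\sigma_{m+\delta}.
\]
Integrating over $\delta\in[0,1]$ and using~\eqref{eq:disint}, we obtain~\eqref{eq:transfer}.
\end{proof}

\subsection{Invariance of the Gibbs measures conditioned on mass}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
We check that $\rho=\mu_0^m$ is admissible. For (A1), apply~\eqref{eq:transfer} to the seminorms $\|u\|_X$, $\|u-P_Nu\|_X$ and $\|u\|_{\Hc^\theta}$, the second of which vanishes at $e_1$. Then use Lemma~\ref{lem:X}, estimate~\eqref{eq:exp} and $(x+y)^2\leq2x^2+2y^2$.

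Property (A2) is trivial in the defocusing case. In the focusing case, apply~\eqref{eq:transfer} with $\nn(u)=\|P_Nu\|_{L^4}$ and $\Psi(x)=e^{2x^4}$. Since $(x+y)^4\leq8x^4+8y^4$, Lemma~\ref{lem:foc} with $q=16$ gives a bound independent of $N$.

For (A3), let $\chi\geq0$ be continuous and compactly supported on $[0,\infty)$. The function $\widetilde G_N(u)=\chi(\|P_Nu\|_{L^2})G_N(u)$ is bounded and continuous on $\Hc^{-1}$. By Lemma~\ref{lem:Galerkin}, for every bounded continuous $\phi$,
\[
\int(\phi\circ\Phi_N(t))\,\widetilde G_N\,d\mu_0^{m,\eps}=\int\phi\,\widetilde G_N\,d\mu_0^{m,\eps}.
\]
Let $\eps\to0$ using Lemma~\ref{lem:cond}, and then $\chi\uparrow1$ using dominated convergence. This gives (A3).

Lemma~\ref{lem:approx} now shows that $\mu^m$ is well defined. By Proposition~\ref{pro:conv} and Lemma~\ref{lem:growth}, $\mu^m(\Sigma)=1$ and $\Phi(t)f$ has law $\mu^m$ for every $t$. Items (2) and (4) of Theorem~\ref{thm:gc} do not involve the measure, and item (3) follows as before.
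\end{proof}

\begin{remark}[Higher nonlinearities]\label{rem:powers}
Let $\kappa\geq4$, $F(u)=|u|^{\kappa-2}u$ and $G(u)=\exp(-\frac2\kappa\|u\|_{L^\kappa}^\kappa)$. Then $G$ is continuous on $X$ and $G_N\leq1$, so (A2) is trivial. The proofs above apply after three substitutions.

First, the factor $3\|\cdot\|^2$ in~\eqref{eq:Lip} and in Lemmas~\ref{lem:stab} and~\ref{lem:Moser} becomes $(\kappa-1)\|\cdot\|^{\kappa-2}$. Second, the time exponent $3$ in Definition~\ref{def:sol}, in Theorem~\ref{thm:gc}(2) and in $Y_N,Y$ becomes $\kappa-1$. Third, the moments of order $3$, $6$ and $8$ in Definition~\ref{def:adm} and Lemmas~\ref{lem:approx} and~\ref{lem:growth} become moments of order $\kappa-1$, $2(\kappa-1)$ and $8(\kappa-1)/3$.

Lemma~\ref{lem:X} holds with any finite exponent in place of $8$. Indeed, for $1\leq p<\infty$, the $L^p$ norms of a Banach-valued Gaussian sum are all equivalent, with constants depending only on the exponents~\cite[Corollary~3.2]{LT}. Hence Theorems~\ref{thm:gc} and~\ref{thm:c} hold for all these defocusing equations and all $s>1$.\hfill$\diamond$
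\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} S.~Albeverio and A.~B.~Cruzeiro, \emph{Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two dimensional fluids}, Comm. Math. Phys. 129 (1990), 431--444.

\bibitem{AFS} Z.~Ammari, S.~Farhat and V.~Sohinger, \emph{Almost sure existence of global solutions for general initial value problems}, arXiv:2305.17789.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{Bou94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{Bou00} J.~Bourgain, \emph{Invariant measures for NLS in infinite volume}, Comm. Math. Phys. 210 (2000), 605--620.

\bibitem{BB} J.~Bourgain and A.~Bulut, \emph{Almost sure global well posedness for the radial nonlinear Schr\"odinger equation on the unit ball I: the 2D case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 1267--1288.

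\bibitem{BS} B.~Bringmann and G.~Staffilani, \emph{Invariant Gibbs measures for the one-dimensional quintic nonlinear Schr\"odinger equation in infinite volume}, arXiv:2505.22478.

\bibitem{BTT13} N.~Burq, L.~Thomann and N.~Tzvetkov, \emph{Long time dynamics for the one dimensional non linear Schr\"odinger equation}, Ann. Inst. Fourier 63 (2013), 2137--2198.

\bibitem{BTT18} N.~Burq, L.~Thomann and N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 527--597.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DR} V.~D.~Dinh and N.~Rougerie, \emph{Invariant Gibbs measures for 1D NLS in a trap}, arXiv:2301.02544.

\bibitem{DRTW} V.~D.~Dinh, N.~Rougerie, L.~Tolomeo and Y.~Wang, \emph{Statistical mechanics of the radial focusing nonlinear Schr\"odinger equation in general traps}, arXiv:2312.06232.

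\bibitem{LRS} J.~L.~Lebowitz, H.~A.~Rose and E.~R.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. 50 (1988), 657--687.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{LNR} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Gibbs measures based on 1D (an)harmonic oscillators as mean-field limits}, J. Math. Phys. 59 (2018), 041901.

\bibitem{NZZ} P.~T.~Nam, R.~Zhu and X.~Zhu, \emph{Dynamical classical-field limit of bosonic Gibbs states: renormalized Hartree NLS correlations in 2D and 3D}, arXiv:2608.26477.

\bibitem{OQ} T.~Oh and J.~Quastel, \emph{On invariant Gibbs measures conditioned on mass and momentum}, J. Math. Soc. Japan 65 (2013), 13--35.

\bibitem{Rob} T.~Robert, \emph{Invariant Gibbs measure for a Schr\"odinger equation with exponential nonlinearity}, arXiv:2104.14348.

\bibitem{RSTW} T.~Robert, K.~Seong, L.~Tolomeo and Y.~Wang, \emph{Focusing Gibbs measures with harmonic potential}, arXiv:2212.11386.

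\bibitem{ST} C.~Sun and N.~Tzvetkov, \emph{Gibbs measure dynamics for the fractional NLS}, SIAM J. Math. Anal. 52 (2020); corrected version arXiv:1912.07303.

\bibitem{Tar} L.~Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\end{thebibliography}

\end{document}
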